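\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\N}[1]{\textup{(\textbf{#1})}}
\newcommand{\po}[1]{\langle #1\rangle}
\allowdisplaybreaks
\begin{document}

\title[The smallest bimolecular Hopf networks, without a computer]{A computer-free classification of the smallest bimolecular mass action networks admitting Andronov--Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banaji and Boros showed that, up to dynamical equivalence, exactly 86 bimolecular mass action networks with three species and four reactions admit nondegenerate Hopf bifurcation. It can be supercritical in 57 of them and subcritical in 54, and 25 admit both kinds. Their proof uses a computer search through 14670 networks, followed by computer algebra on each surviving class. We give a proof which uses neither. Transversality follows from the Cauchy--Schwarz inequality. The networks are derived from ten configurations of source complexes by sign arguments in the plane. The sign of the first Lyapunov coefficient is read from explicit formulas.
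\end{abstract}
\maketitle

\section{Introduction}

\subsection{Oscillation in small reaction networks}
A bimolecular mass action network of rank two has no Hopf bifurcation \cite{BH}. The first candidates therefore have three species, four reactions and rank three, and are called $(3,4,3)$ networks. Wilhelm \cite{W} found one with a Hopf bifurcation, and Banaji and Boros \cite[Section 4 and Theorem 5.2]{BB} found them all. They generated 14670 networks and applied four successive filters. For each of the 87 remaining classes they then decided transversality and the sign of the first Lyapunov coefficient by computer algebra.

We know of no other proof. Quadratic networks with three reactions are analysed in \cite{BBH2}. The criteria of \cite{V,BSV} are sufficient for oscillation but do not give a classification, and the recent classification of minimal zero-one networks \cite{WX} is again computational.

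\subsection{Outline of the results}
We prove the theorem of Banaji and Boros, including the counts 57, 54 and 25, as Theorems~\ref{thmlist} and~\ref{thmmain}. There are three steps.

In Section~\ref{secH} we show that if eigenvalues cross the imaginary axis at all, then every Hopf point is transversal. No network has to be examined for this.

In Section~\ref{seclist} we find the networks where a crossing occurs. Usually some species occurs in only one source complex. Eliminating it leaves three plane vectors with sum zero, whose orientation is prescribed. This restricts the product complexes so strongly that no list of candidates is needed.

In Section~\ref{secL} we find the sign of the first Lyapunov coefficient. Nine formulas settle 57 networks, two evaluations each settle ten more, and for the last 19 we give explicit polynomials. This step consists of expanding a standard formula. Some of the expansions are long, and for these we print the input and the result.

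Several ingredients are borrowed. Lemma~\ref{lemnormal} is from \cite{BB}, and the parameterisation behind it goes back to Clarke \cite{Cl}. The square-root bound in Section~\ref{secH} is the one in Cain's criterion for $D$-stability \cite{Ca}. Formula~\eqref{eqscalar} is harmonic balance, as in \cite{MC}. The first integral of the exceptional network is due to Banaji, Boros and Hofbauer \cite{BBH1}. We prove what we use of these. Networks carry their numbers from \cite[Appendix B]{BB}, as labels only.

\section{Preliminaries}

We write $XY$ for the complex $X+Y$, and call a reactant complex a \emph{source}. All complexes have molecularity at most two, all networks are $(3,4,3)$ networks on $X,Y,Z$, and all equilibria are positive. Two networks are \emph{dynamically equivalent} if, after permuting species, they give the same set of mass action equations.

\begin{lemma}\label{lemnormal}
Suppose a network admits a nondegenerate equilibrium. Then its sources $s$ are affinely independent, and there are positive multiples $w^s$ of its reaction vectors with $\sum w^s=0$. For all rate constants $\kappa$ there is one equilibrium, and scaling it to $(1,1,1)$ gives
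\begin{equation}\label{eqode}
t_i\dot x_i=\sum_s w^s_i\,x^s\qquad(i=1,2,3).
\end{equation}
The map $\kappa\mapsto t$ is a submersion onto $\mathbb R^3_+$.
\end{lemma}
\begin{proof}
The kernel of the stoichiometric matrix is spanned by a positive vector $(u_s)$, which defines the $w^s$. Equilibria are the solutions of $\kappa_sx^s=\mu u_s$ with $\mu>0$. Up to positive diagonal factors, the Jacobian matrix there is $Q=\sum w^ss^{\mathrm t}$. If $s\cdot v$ is independent of $s$, then $Qv=0$, so the sources are affinely independent. Taking logarithms shows that $\kappa\mapsto(x,\mu)$ is a diffeomorphism. Put $t=x/\mu$.
\end{proof}

We call $w^s$ the \emph{flux} of its reaction, and put $w^s=0$ if $s$ is not a source. A reaction \emph{increases} a linear function $V$ if $V(w^s)>0$. The four monomials are distinct, so an equivalence class is given by the sources and the directions of the fluxes. Thus $0\to X$, $2X\to0$ and $2X\to2Y$ will also stand for $0\to2X$, $2X\to X$ and $2X\to XY$.

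Since the rank is three, each species is both produced and consumed. For the same reason some reaction increases $x+y+z$. Hence, if three sources have molecularity two and the fourth has molecularity one, the product of the fourth has molecularity two.

\section{Conditions for Hopf bifurcation}\label{secH}

A \emph{Hopf point} is a nondegenerate equilibrium with a pair of imaginary eigenvalues. As in \cite{BB}, a network has the \emph{potential for Hopf bifurcation} if its nondegenerate equilibria admit nonreal eigenvalues with negative, zero and positive real parts.

Let $p_i=-Q_{ii}$ and $\delta=-\det Q$, and let $M_i$ be the principal minor of $Q$ omitting index $i$. We have $p_i=\sum w_i^s(1-s_i)\ge0$, since each term is nonnegative. Put
\[
C=Q_{12}Q_{23}Q_{31}+Q_{13}Q_{32}Q_{21},\qquad H(t)=\Big(\sum p_i/t_i\Big)\Big(\sum M_it_i\Big).
\]
Expanding the determinant gives $\sum p_iM_i-\delta=2p_1p_2p_3+C$.

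\begin{lemma}\label{lemtrans}
The Hopf points are given by $H=\delta>0$. A network has the potential for Hopf bifurcation if and only if $\delta>0$ and $H-\delta$ takes both signs. In that case every Hopf point is unfolded by the rate constants.
\end{lemma}
\begin{proof}
The eigenvalues satisfy $\sum\lambda_i\le0$, $\delta=-t_1t_2t_3\prod\lambda_i$ and $H-\delta=-t_1t_2t_3\prod_{i<j}(\lambda_i+\lambda_j)$. This gives the first claim and the necessity in the second.

At a critical point of $H$ with $H>0$, the vector $(M_i)$ is a positive multiple of $(p_i/t_i^2)$. By the Cauchy--Schwarz inequality such a point is a global minimum. So if $H-\delta$ takes both signs, its zeros exist and are regular. At each of them the real part of the critical pair has nonzero gradient in $t$, and hence in $\kappa$.
\end{proof}

If all $M_i\ge0$, the same inequality gives
\begin{equation}\label{eqinf}
\inf H=\Big(\sum\sqrt{p_iM_i}\Big)^2.
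\end{equation}
Each of the following conditions therefore excludes the potential for Hopf bifurcation.
\begin{itemize}
\item[(S)] All $M_i\ge0$, and $\sum p_iM_i\ge\delta$ (equivalently, $C\ge-2p_1p_2p_3$).
\item[(U)] All $M_i\le0$.
\item[(R)] Some row or column of $Q$ vanishes off the diagonal.
\end{itemize}
Under (R), nonreal eigenvalues belong to a $2\times2$ block with nonpositive trace. Note that (S) holds if $|Q_{ij}|\le p_i$ for all $i,j$. In the other direction, the next condition gives $\inf H<\delta<\sup H$.
\begin{itemize}
\item[(P)] $\delta>0$, and $p_iM_j>0$ for some $i\ne j$. Moreover, either some $M_i<0$, or $\sum p_iM_i<\delta$ and this sum has at most one nonzero term.
\end{itemize}

\section{The networks with the potential for Hopf bifurcation}\label{seclist}

\begin{thm}\label{thmlist}
Up to dynamical equivalence, exactly $87$ bimolecular $(3,4,3)$ networks have the potential for Hopf bifurcation. They are the networks labelled \textup{\textbf{1}--\textbf{86}} and \textup{\textbf{E}} below.
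\end{thm}

The proof occupies this section. We assume $\delta>0$ and discard a branch once (S), (U) or (R) holds. Each network which receives a label has positive fluxes with sum zero, and (P) can be read from the formulas given in its case.

\subsection{The possible sources}
If none of $XY,XZ,YZ$ is a source, the off-diagonal entries of $Q$ are nonnegative. The spectral abscissa is then an eigenvalue, by the Perron--Frobenius theorem, and there is no Hopf point. Otherwise one, two or three of them are sources. Affine independence leaves the following cases up to permutation, where $0\le k<l\le2$ and $n,\beta\in\{1,2\}$.
\[
\begin{array}{rlr@{\qquad\quad}rlr}
\text{Case}&\text{Sources}&\text{Networks}&\text{Case}&\text{Sources}&\text{Networks}\\\hline
1&kX,\ lX,\ XZ,\ \beta Y&1&6&X,\ 2Z,\ XZ,\ YZ&5\\
2&X,\ nZ,\ XZ,\ \beta Y&15&7&nX,\ Z,\ XZ,\ YZ&16\\
3&kZ,\ lZ,\ XZ,\ YZ&7&8&Y,\ 2X,\ XZ,\ YZ&15\\
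4&kX,\ lX,\ XZ,\ YZ&10&9&0,\ XY,\ XZ,\ YZ&4\\
5&X,\ 2X,\ nZ,\ YZ&7&10&Z,\ XY,\ XZ,\ YZ&7
\end{array}
\]
The reactions and their fluxes are called $a,b,c,e$, in the order of the sources. When $c$ has source $XZ$, it equals $u$ times its reaction vector.

\subsection{Eliminating a species}
In Cases 1--7 only $e$ can consume $Y$. Scale the fluxes so that $e_2=-1$, whence $a_2+b_2+c_2=1$, and describe $e$ by $(e_1,e_3)$. This pair is nonzero, by (R). For the source $\beta Y$, each of $e_1,e_3$ is $0$, $\frac12$, $1$ or $2$, and they are equal if both are positive. For the source $YZ$ we put $\beta=1$. Then $e=(0,1)$, or $e=(1,0)$, or $e_3=-1$ and $e_1\in\{0,1,2\}$. Always
\[
C=\beta(e_1Q_{23}Q_{31}+e_3Q_{21}Q_{13}).
\]

Put $\tilde w=w+w_2e$ and $[v,w]=v_1w_3-v_3w_1$. The vectors $\ta,\tb,\tc$ lie in the $XZ$-plane and have sum zero. The Schur complement of $Q_{22}=-\beta$ is $\tilde Q=\sum\tilde w^ss^{\mathrm t}$. Hence
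\[
\delta=\beta\det\tilde Q,\qquad M_1=-\beta\tilde Q_{33},\qquad M_3=-\beta\tilde Q_{11},\qquad p_2M_2=\delta+\beta\Theta,
\]
where $\Theta=Q_{21}[\tilde Q_{\cdot3},e]+Q_{23}[e,\tilde Q_{\cdot1}]$. We use three consequences.
\begin{enumerate}
\item[(i)] If $M_1,M_3,\Theta\ge0$, then (S) holds.
\item[(ii)] $M_3=\beta\sum\tilde w_1^s(1-s_1)$ is nonnegative, unless $2X\to2Y$ occurs and $e_1=2$.
\item[(iii)] The number $[\ta,\tb]=[\tb,\tc]=[\tc,\ta]$ has the sign of the orientation of the first three sources. It is positive in Cases 1, 4, 5 and negative in Cases 2, 3, 6, 7.
\end{enumerate}

\subsubsection*{Case 1}
Only $c$ can consume $Z$, so $c_3=-u$, $\tc_3<0$ and $M_1>0$. By (iii), $\tb$ is not a positive multiple of $(1,0)$. So $M_3\ge0$, and $b$ is not $X\to2X$. We have $p_3=u$, $Q_{13}=c_1$, $Q_{23}=c_2$ and
\[
p_1=e_1+w_1^0-w_1^{2X},\qquad Q_{31}=w_3^{2X}-w_3^0-e_3\in[-u,p_1],\qquad 0\le Q_{21}\le2-c_2 .
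\]
Thus (S) holds unless $c_1=-u$ and $p_1<\max(e_3,-Q_{31})$. This maximum is at most $u$, while $p_1=u-ka_1-lb_1$. So $a$ is $X\to2X$, $l=2$ and $e_1+|b_1|<e_3$. If $c_2>0$, then $\tc_3<0$ forces $c_2=u$ and $e_3=\frac12$, and then $|b_1|\ge b_2+b_3=e_3$. Hence $b_2=1$, which leaves $X\to2X$, $2X\to2Y$, $XZ\to0$, $Y\to2Z$ \N{26}.

\subsubsection*{Case 2}
Here $Q_{21},Q_{23}\ge0$ and
\[
M_1=\beta(\ta_3-(n-1)\tb_3),\qquad M_3=\beta\tb_1,\qquad \Theta=Q_{21}[(n-1)b-a,e]+Q_{23}[b,e].
\]
If $M_1<0$, then $b,e$ are $2Z\to2Y$, $Y\to2Z$. By (iii), $\ta_1<0<\tc_1$, so $c$ is $XZ\to2X$. Then $\ta_3<|\ta_1|$, so $a$ is $X\to0$ \N{27}.

Otherwise $\Theta<0$. Now $[a,e]>0$ only for $X\to2X$, and $[b,e]<0$ only for $Z\to2Z$. Exchanging $X$ and $Z$ if necessary when $n=1$, we may assume that the first term of $\Theta$ is negative. So $a$ is $X\to2X$ and $c_2,e_3>0$. By (iii), $\tc_1<0<\tc_3$, so $c$ is $XZ\to YZ$, $Y$ or $2Y$.

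Suppose $p_1=b_1+e_1>0$. For $XZ\to YZ$ we get $Q_{31}=0$, $p_3=ne_3$, $np_1\ge e_3\ge\frac12$ and $C\ge-\beta e_3$, so (S) holds. For the other two, $e_1=0$ and $nb_1\ge|b_3|\ge\tc_3\ge u$. The first term of $\Theta$ is then $c_2e_3(nb_1-u)\ge0$, a contradiction.

So $b_1=e_1=M_3=0$ and $M_2=uc_3\le0$. For $n=1$, (U) holds. For $n=2$, $b$ is $2Z\to jY$ with $je_3<2$, and $c_3+c_2e_3>0$. With labels in order of increasing $j$, we obtain:
\begin{itemize}
\item $Y\to Z$ with $XZ\to YZ$ \N{15, 16} or $2Y$ \N{23, 22};
\item $Y\to2Z$ with $XZ\to YZ$ \N{14}, $2Y$ \N{24} or $Y$ \N{25};
\item $2Y\to Z$ with $XZ\to YZ$ \N{40, 41, 42};
\item $2Y\to2Z$ with $XZ\to YZ$ \N{46, 47} or $2Y$ \N{57, 58}.
\end{itemize}

\subsubsection*{Case 3}
We have $c_1=-u$ and $\tc_1<0$, so $c_2e_1=0$. By the symmetry between $X$ and $Y$ assume $e_1=0$, so that $e_3=\pm1$. The third column of $Q$ is $w^{2Z}-w^0$. Hence $Q_{13},Q_{23}\le p_3$, and
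\[
M=(p_3-e_3Q_{23},\ up_3-c_3Q_{13},\ u),\qquad C=e_3c_2Q_{13}.
\]
Thus (S) holds unless $Q_{13}$ or $Q_{23}$ is less than $-p_3$. This requires $k=0$ and $a_3=0$. By (iii), $a$ increases and $b$ decreases $V=\xi x+e_3y+z$, where $\xi=\tc_3/u$.

If $e_3=-1$, this forces $\xi=1$ and $a_2=c_2=0$, and (S) holds. So $e$ is $YZ\to2Z$, and we need $a_1\ge-Q_{13}>p_3$. Then $\xi\ge0$. If $c_2=0$, then $c_3\ge0$ and (S) holds, so $c_2>0$. If $l=2$, then $p_3\ge-V(b)=V(a)\ge a_1$, so $l=1$. The conditions on $V$ now leave:
\begin{itemize}
\item $Z\to0$ and $XZ\to YZ$, with $0\to X$ \N{10} or $XY$ \N{7};
\item $Z\to0$ and $XZ\to2Y$, with $0\to X$ \N{11} or $XY$ \N{9};
\item $0\to XY$ and $XZ\to Y$, with $Z\to0$ \N{8}, $X$ \N{12} or $2X$ \N{13}.
\end{itemize}

\medskip
Cases 4 and 5 share an observation. Let $a,b$ have sources $X,2X$. Then $[a,b]<0$ means that $a$ is $X\to jY$ and $b$ is $2X\to Z$, $YZ$ or $2Z$. Substituting in $[\ta,\tb]>0$ gives
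\begin{equation}\label{eqab}
e=(0,1),\ j\ge1;\quad\text{or}\quad e=(1,0),\ j=2;\quad\text{or}\quad e=(2,-1),\ j=2,\ b\text{ is }2X\to2Z.
\end{equation}
Note that $|a_1|\le1/j$.

\subsubsection*{Case 4}
Here $M_1=-\tc_3$, $M_2=[c,e]+(l-k)[a,b]$, $Q_{13}=c_1+e_1$, $Q_{23}=c_2-1$ and
\[
p_1=e_1+w_1^0-w_1^{2X},\quad p_3=a_3+b_3,\quad Q_{31}=w_3^{2X}-w_3^0-e_3,\quad 0\le Q_{21}\le1+w_2^{2X}.
\]
If $\tc_3>0$, then $e_3=-1$ and $c$ is $XZ\to2Z$. By (iii), $a$ decreases and $b$ increases $x+(e_1-1)y+z$. This forces $0\to Y$, $X\to2X$, $YZ\to0$, for which $H\le\delta$. So $\tc_3\le0$. Now (iii) rules out the exception in (ii), and shows that $b$ is not $X\to2X$. Thus $M_1,M_3\ge0$. The inequality $[c,e]<0$ holds in just two situations, (a) and (b).

(a) $c,e$ are $XZ\to0$, $YZ\to2Z$. Then $a$ increases $x-y-z$, so it is $0\to X$ or $X\to2X$, and $b_2=1$. If $b$ is $lX\to YZ$, then $u=2$, $p_3=1$, $p_1\ge2$, $M_2>0$ and $C=-2l$, so (S) holds. Otherwise $M_2=-1$. We obtain $0\to X$ with $X\to Y$, $2Y$, $XY$ \N{1, 2, 5} or with $2X\to Y$, $2Y$ \N{35, 36}, and $X\to2X$ with $2X\to Y$, $2Y$ \N{52, 53}.

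(b) $c,e$ are $XZ\to2X$, $YZ\to0$. Then $a$ increases $x-y+z$, so $b_2=1$, $p_3=1+u$ and $C=-lu$. If $l=2$, then $p_1\ge1+b_3\ge Q_{31}$ and (S) holds. If $l=1$ and $a_1>0$, the fluxes balance only for $0\to XZ$, $X\to YZ$, with $p_1=u=\frac12$, and (S) holds. There remains $0\to Z$ with $X\to Y$, $YZ$, $2Y$ \N{3, 4, 6}.

(c) $[c,e]\ge0$. We show that (S) holds. We have $M_2\ge0$ except possibly under \eqref{eqab}, where $[c,e]=e_3(|a_1|+|b_1|)+e_1b_3$. There $M_2\ge b_3-|a_1|b_3\ge0$ if $e_3\ge0$. If $e=(2,-1)$, then $b_3\ge1$ and $M_2=b_3-|a_1|(1+b_3)\ge0$.

Next, $C=c_1Q_{21}\ge0$ for $e=(0,1)$, and $|C|\le p_3\le p_1p_3$ for $e=(1,0)$. For $e_3=-1$, put $v=|w_1^{2X}|$ and $c^+=\max(c_1,0)$. Then $c^+\le p_3-1$, and $c^+=0$ if $e_1=0$. Hence
\[
-C\le e_1(2+v)+c^+(1+v)\le2(e_1+v)p_3\le2p_1p_3 .
\]

\subsubsection*{Case 5}
Here $M_1=-n\tc_3$, $M_3=\tc_1-\tb_1$, $M_2=[a,b]+(n-1)([b,c]+[c,e])$ and
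\[
p_1=e_1+c_1+|b_1|,\quad p_3=-e_3-nc_3\ge a_3+b_3,\quad Q_{13}=e_1+nc_1,\quad Q_{31}=a_3+2b_3 .
\]
If $\tb_1>0$, then (iii) forces $X\to0$. So $Z$ is produced by $Z\to2Z$, and (U) holds. Otherwise (iii) excludes $Z\to2Z$, and $M_1,M_3\ge0$.

Note that $Q_{23}\ge-1$ and $0\le Q_{21}\le1+b_2$. If $e_3\ge0$, then $-C\le e_1Q_{31}\le2p_1p_3$. If $e_3=-1$, then $p_3\ge1+2(n-1)c_1$ and
\[
-C\le e_1(p_3+b_3)+(1+b_2)(e_1+nc_1)\le2e_1p_3+2|b_1|+2c_1+2(n-1)b_2c_1\le2p_1p_3 .
\]
So we need $M_2<0$.

For $n=1$ this means \eqref{eqab}, with $-\tc$ strictly between $\ta$ and $\tb$. We obtain $X\to2Y$ together with:
\begin{itemize}
\item $YZ\to XZ$ and $2X\to Z$, with $Z\to0$, $Y$, $X$ \N{28, 29, 30};
\item $YZ\to XZ$ and $Z\to0$, with $2X\to YZ$, $2Z$ \N{31, 32};
\item $YZ\to2X$, $2X\to2Z$, $Z\to0$ \N{33}, or $YZ\to2Z$, $2X\to Z$, $Z\to X$ \N{34}.
\end{itemize}

For $n=2$ we have $[b,c]\ge0$, and we show $M_2\ge0$. If $[a,b]<0$, then $a$ is $X\to2Y$ and $M_2=(e_1-|a_1|)p_3+e_3Q_{13}$. This is nonnegative for $e=(1,0)$. For $e=(0,1)$ use $p_3=1+2b_3$ and $Q_{13}=2|a_1|+2|b_1|$. For $e=(2,-1)$ it equals $2b_3-|a_1|(2b_3+1)$, with $b_3\ge1$.

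If $[c,e]<0$, then $e=(0,-1)$ and $M_2=2[b,c]+a_1$. When $a_1<0$, (iii) forces $X\to2Z$ and $2Z\to2X$. Then $b_2=1$ and $[b,c]\ge c_1>|a_1|$.

\subsubsection*{Case 6}
The product of $a$ has molecularity two, $\tb_3\le0$, and
\[
M_1=\ta_3-\tb_3,\qquad M_3=\tb_1,\qquad\Theta=(b_2+c_2)[b,e]-(a_2+c_2)[a,e].
\]
By (i), there are three situations to examine.

(a) $a,e$ are $X\to2X$, $YZ\to2Z$, and $c_2>0$. By (iii), $\tc=(-u,u)$ and $\tb_1<|\tb_3|$. For $2Z\to X$ we find $\Theta=0$. So $b$ is $2Z\to0$ or $Y$, with $XZ\to YZ$ \N{50, 51} or $XZ\to2Y$ \N{75, 76}. Here $p_1=M_3=0$ and $M_2=uc_3$.

(b) $e$ is $YZ\to0$. By (iii), $a$ is $X\to2X$, $XZ$ or $2Z$. So $M_1\ge0$, and
\[
p_1=b_1,\quad p_3=a_3+|b_3|,\quad M_2=b_1(a_3-1)+a_1(1+|b_3|),\quad C=c_2(a_1-b_1).
\]
For $X\to2X$, $c$ must be $XZ\to2Z$, and $a_1=1+|b_3|-b_1\ge1$. For $X\to XZ$, $c_3\le b_1$ and so $a_3\ge1$. For $X\to2Z$, (iii) forces $2Z\to2X$, so $c_2=1$ and $b_1\ge|a_1|\ge2$. Each time (S) follows.

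(c) $e_1\ge1$, $e_3=-1$, and $a$ is $X\to XY$ or $2Y$. Then $c$ must be $XZ\to2Z$, and (iii) gives $e_1=2$. Hence $|b_3|-b_1-b_2=a_1+a_2$. For $X\to XY$, (i) applies. For $X\to2Y$, $b$ is $(0,\frac13,-\frac23)$, $(\frac12,0,-1)$ or $(0,0,-\frac12)$. The first satisfies (i). The second has $M=(0,\frac12,\frac12)$ and $p_3=\delta=1$, so (S) holds. The third has $M_1<0<M_2$, and is $X\to2Y$, $2Z\to0$, $XZ\to2Z$, $YZ\to2X$ \N{81}.

\subsubsection*{Case 7}
Here $\delta=[\tb,\ta]=[\ta,\tc]$, which rules out the exception in (ii). We have $p_1=-na_1-c_1\ge e_1$, $p_3=a_3$ and
\[
M=(\ta_3,\ [a,c],\ \tb_1-(n-1)\ta_1),\qquad C=-e_1a_2(na_3+c_3)-e_3a_1(na_2+c_2).
\]

(a) $a_3>0$. Then $M_1\ge0$. Also $M_2<0$ would need $XZ\to2X$ with $a_3>|a_1|$, or $XZ\to2Z$ with $a_3<|a_1|$, and both give $\delta\le0$. If $e_3\ge0$, then $-C\le p_1p_3$ and (S) holds. So $e_3=-1$.

Suppose $a_2=0$, so that $-C=c_2|a_1|$. If this is nonzero, then $p_1\ge|a_1|$. Moreover, either $p_1\ge e_1\ge1$, or $b$ produces $X$ and then $a_3\ge1$. As $|a_1|\le2a_3$, (S) holds.

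So $a$ is $nX\to YZ$, $M_1=0$ and $\delta=(n-e_1)a_3\tb_3$. If $e_1>n$, then $b,c$ are $Z\to0$, $XZ\to2Z$, and $M=0$. If $e_1<n$, then $b$ is $Z\to2Z$ and $c_1+c_2=u=-c_3$. This gives $M=0$ for $n=1$, and $\sum p_iM_i\ge\delta$ for $n=2$.

(b) $a_3=0$ and $b_3\le0$, so that $c$ or $e$ produces $Z$. First let $e$ be $YZ\to2Z$. If $a_1\le0$, then (S) holds unless $a_1<0<c_3$. In that event $\delta>0$ forces $X\to2Y$, so $\frac12<\tb_1/|\tb_3|<1$, which no reaction achieves. If $a$ is $X\to2X$, then $\tc=(-u,u)$ and $\tb_1=0$. Now (U) holds if $c_3\le0$, and (S) holds otherwise.

Next let $e_3\le0$, so that $c$ is $XZ\to2Z$ and $\delta=u(a_1+a_2(e_1+e_3))$. If $a_2=0$, then (S) holds. Otherwise $n=e_1+e_3=1$ and $b$ is $Z\to0$, so (U) holds.

(c) $a_3=0$ and $b$ is $Z\to2Z$. Then $\delta=b_3\tc_1$, so $\tc_1>0$ and $a$ is $nX\to jY$ with $je_1<n$. If $e_3\ge0$, then (S) holds, so $e_3=-1$. For $n=1$, the choice $e_1=0$ gives $H\le u^2<\delta$, and $c_3=0$ gives (U). All other choices satisfy (P). Listing the products of $(c,e)$, we obtain:
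\begin{itemize}
\item $X\to0$ with $(XY,X)$, $(XY,2X)$, $(Y,2X)$, $(2Y,2X)$, $(2Y,X)$ \N{17--21};
\item $2X\to0$ with the same five pairs \N{67, 70, 55, 64, 61} or $(YZ,2X)$ \N{72};
\item $2X\to Y$ with $(XY,X)$, $(2Y,X)$, $(2X,X)$, $(2X,0)$ \N{68, 62, 54, 78};
\item $2X\to2Y$ with $(2X,0)$ \N{79}.
\end{itemize}

\subsection{Projecting along a reaction}
In Cases 8--10, $\delta=\det(b,c,e)$. We reach the plane by projecting along one flux. The directions which then arise are ordered by
\[
(-1,1)\prec(-2,1)\prec(-1,0)\prec(-1,-1)\prec(0,-1)\prec(1,-1).
\]
For two of these, $\det(v,w)>0$ if and only if $v\prec w$ and they are not opposite.

\subsubsection*{Case 8}
The columns of $Q$ are $2b+c$, $a+e$, $c+e$, and $M_3=b_2c_1-b_1c_2$. The product of $a$ has molecularity two.

(a) $M_3<0$. Then $b_2>0$ and $c=u(-1,0,\epsilon)$. As $\delta>0$, $e$ increases and $a$ decreases $\epsilon x+\eta y+z$, where $\eta=(\epsilon|b_1|-b_3)/b_2$. No $a$ does this if $\epsilon=1$ or $\epsilon=\eta=0$. If $\epsilon=0$ and $\eta=-1$, nothing consumes $Z$. So $c$ is $XZ\to0$, and $a$ is $Y\to2Y$, $Y\to XY$ or, if $\eta=-1$, $Y\to2X$.

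If $b_3=0$, then $e$ must be $YZ\to2Z$ and $a$ must produce $X$. We obtain $Y\to XY$ with $2X\to Y$, $2Y$ \N{84, 85}, and $Y\to2X$ with $2X\to2Y$ \N{80}. If $b$ is $2X\to YZ$, then $b_3\le-e_2$, so $u=b_3+e_3>0$ gives $e_3\ge0$. We obtain $Y\to XY$ with $YZ\to Z$, $2Z$, $XZ$ \N{82, 83, 86}, and $Y\to2Y$ with $YZ\to XZ$ \N{77}. All seven have $M_1>0$.

(b) $M_3\ge0$ and $a$ is $Y\to2Y$. Take $e_2=-1$. In the $XZ$-plane $b+c+e=0$. We have $M_2=[b,c]$, $\delta=(1-p_2)M_2$ and
\[
M_1=p_2b_3+(1-c_2)e_3,\qquad C=e_3|b_1|Q_{21}-e_1(1-c_2)(b_3-e_3).
\]
If $e$ is $YZ\to2Z$, then (S) holds. Otherwise $b\prec-e\prec c$ leaves either $YZ\to XZ$ with $b_3=u=-c_3$, or $YZ\to2X$ with $2X\to2Z$.

Suppose $p_2=b_2+c_2>0$. In the first situation $2p_1p_2p_3+C\ge u(2p_2+c_2-1)$ and $|b_1|-c_1=1$. Either $c_2\ge u\ge\frac13$, or $c_2=0\le c_1$ and $p_2=u\ge\frac12$. So (S) holds. In the second, $p_2<1$ forces $XZ\to Y$ with $p_2=\frac12$ and $M_1=\frac14$, and (S) holds. Hence $p_2=0$, and we obtain:
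\begin{itemize}
\item $YZ\to XZ$ and $2X\to Z$, with $XZ\to0$, $X$, $2X$ \N{43, 44, 45};
\item $YZ\to XZ$ and $2X\to2Z$, with $XZ\to0$, $X$ \N{48, 49};
\item $YZ\to2X$ and $2X\to2Z$, with $XZ\to0$, $X$, $Z$ \N{59, 60, 74}.
\end{itemize}

(c) $M_3\ge0$ and $a_2\le0$. Put $w'=(w_1,w_2+w_3)$. If $e$ is $YZ\to2Y$, then $c'\prec-a'\prec b'$. As $Z$ is produced, this forces $Y\to2X$, $2X\to0$, $XZ\to2Z$, and (S) holds.

So $e_2\le0<p_2$, and $M_3\ge0$ gives $c_3\le0$. We have $p_1=|b_1|+Q_{12}$, $b_3\le p_3$ and
\[
Q_{12}\ge0,\quad-Q_{12}\le Q_{13}\le|b_1|,\quad Q_{21}\ge2b_2,\quad-b_2\le Q_{23}\le p_2,\quad Q_{31}=2b_3+c_3 .
\]
If $Q_{13},Q_{31}\ge0$, then $Q_{13}Q_{31}\le b_3(2|b_1|-c_1)\le p_1p_3$. If $Q_{23}<0<Q_{31}$, then $|Q_{12}Q_{23}Q_{31}|\le Q_{12}Q_{21}p_3\le p_1p_2p_3$.

Suppose $e_3\le0$. Then $|Q_{32}|\le p_3$ and $Q_{31}\ge-p_3$. So all $M_i\ge0$, and the first term of $C$ is at least $-p_1p_2p_3$. So is the second. Indeed $|Q_{13}|\le Q_{12}$ if $c_1\le0$, while for $XZ\to2X$ we have $Q_{13}>0$, $Q_{32}=u-b_3$ and $2b_2|b_1|(b_3-u)\le p_1p_2p_3$. Thus (S) holds.

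Finally let $e$ be $YZ\to2Z$. Then $b'\prec c'$ and $c_3<0$, so $c$ is $XZ\to X$, $2X$ or $Y$. For the first two, $Q_{23}<0$ and $Q_{13},Q_{32}\ge0$, so the bounds above give (S). For the third, $b'\prec-a'\prec c'$ forces $Y\to2X$, with $2X\to2Y$ or $2X\to YZ$. These satisfy (U) and (S) respectively.

\subsubsection*{Case 9}
The columns of $Q$ are $b+c$, $b+e$, $c+e$. If no reaction has the form $XY\to2Y$, up to permutation, then $|Q_{ij}|\le p_i$ and (S) holds. So let $b$ be $XY\to2Y$. After a cyclic permutation $c$ is not $XZ\to2X$, since the cycle $XY\to2Y$, $YZ\to2Z$, $XZ\to2X$ has $\delta=0$.

With $w'=(w_1+w_2,w_3)$ we need $e'\prec-a'\prec c'$ and $a_2+c_2+e_2<0$. There are six solutions for the products of $(a,c,e)$. The four
\[
(X,X,2Z)\ \N{37},\quad(XY,X,2Z)\ \N{38},\quad(XZ,X,Z)\ \N{39},\quad(X,0,2Z)\ \N{E}
\]
satisfy (P). The solution $(XZ,XY,Z)$ satisfies (S). For $(XZ,X,2Z)$, \eqref{eqinf} gives $\inf H=\delta$.

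\subsubsection*{Case 10}
The columns of $Q$ are $b+c$, $b+e$, $-b$. The product of $a$ has molecularity two, and we may exchange $X$ and $Y$.

(a) $a$ is $Z\to2Z$. Then $p=(e_1,c_2,b_3)$, $M_3=e_1c_2-e_2c_1$ and $\delta=a_3M_3$. If $e_1c_2=0$, we may assume $c_1>0>e_2$. This forces $XY\to2Y$ and $p=0$, so $H=0$. Hence $e_1,c_2>0$. Write $e=\alpha(1,-r,-\rho)$ and $c=\gamma(-s,1,-\varsigma)$, where $rs<1$ and
\[
(r,\rho),\ (s,\varsigma)\in\{(0,1),\ (1,0),\ (1,1),\ (\tfrac12,\tfrac12)\}.
\]
Then $b_1,b_2\le0$, all $M_i\ge0$, and $C=c_1b_2(b_3+c_3)+b_1e_2(b_3+e_3)$.

If $b_3>0$, then $|b_1|\le p_3$, $|e_2|\le p_2$ and $|e_3|\le p_1$, and symmetrically, so (S) holds. If $b$ is $XY\to Y$, then $M_1=0$, and (P) or (S) holds according as $r\rho>0$ or not. The products of $(c,e)$ are then $(Y,2X)$, $(2Y,X)$, $(2Y,2X)$, $(XY,X)$, $(XY,2X)$, $(YZ,2X)$ \N{56, 63, 65, 69, 71, 73}.

If $b$ is $XY\to0$, we may take $\alpha=1+s$ and $\gamma=1+r$. By \eqref{eqinf} we need $\alpha^2r\rho+\gamma^2s\varsigma>2\alpha\gamma\sqrt{\rho\varsigma}$. Up to symmetry, only $XZ\to2Y$, $YZ\to XZ$ \N{66} satisfies this.

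(b) $a_3\le0$ and $e=(0,-1,1)$. With $w'=(w_1,w_2+w_3)$ we have $b'\prec-a'\prec c'$. There are two possibilities.

The first is $b=(-v,b_2,v-b_2)$ with $b_2\in\{v,0,-v\}$ and $c_1,c_3\le0$. Then $p_1\ge v$, $p_2=1-b_2$, all $M_i\ge0$, and $C=vb_2(b_3+c_3)+v(1+b_3)(b_2+c_2)$. As $|c_3|\le1+b_3$, we get $C\ge0$ for $b_2\ge0$, and $C\ge-v^2(1+4v)$ otherwise. So (S) holds.

The second is $XZ\to2X$ with $XY\to Y$, $Z$ or $0$. These give, respectively, (R), (U), and $H\le(1+u)u^2\le2u^2=\delta$.

(c) $a_3,c_3,e_3\le0<b_3$. Then $|Q_{ij}|\le p_i$ unless, up to symmetry, $c$ is $XZ\to2X$. With $w'=(w_2,w_1+w_3)$ we then have $e'\prec-a'\prec b'$. This forces $Z\to2Y$, $XY\to Z$ and $e_1\ge|b_1|$, contradicting the balance of $X$.

\medskip
Only the sources in Cases 3, 9 and 10 have symmetries and yield networks, and there the symmetries have been used to normalise the list. So the 87 networks are inequivalent, and Theorem~\ref{thmlist} is proved. \qed

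\section{Confirming Hopf bifurcation}\label{secL}

\begin{thm}\label{thmmain}
Of the $87$ networks in Theorem~\ref{thmlist}, exactly $86$ admit nondegenerate Hopf bifurcation. On the set of Hopf points, the first Lyapunov coefficient
\begin{enumerate}
\item is negative in the $32$ networks \textup{1--5, 14--21, 35--53};
\item is nonnegative, and somewhere positive, in the $29$ networks \textup{7--13, 28--34, 72--86};
\item takes both signs in the $25$ networks \textup{6, 22--27, 54--71};
\item vanishes identically in network \textup{E}.
\end{enumerate}
Thus $57$ networks admit a supercritical bifurcation, $54$ admit a subcritical one, and $25$ admit both. In all $87$ networks, every Hopf point is unfolded by the rate constants.
\end{thm}

The last claim is Lemma~\ref{lemtrans}. The rest of this section establishes the signs.

\subsection{The first Lyapunov coefficient}
From now on $(a,b,c)$ denotes $(t_1,t_2,t_3)$. We specify a system by the three right-hand sides in \eqref{eqode}, absorbing positive constants into $a,b,c$. Scale time so that the eigenvalues at a Hopf point are $\pm i$ and $-\sigma$. The Hopf points are then given by
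\begin{equation}\label{eqhopf}
p_1bc+p_2ac+p_3ab=\delta,\qquad M_1a+M_2b+M_3c=abc=\delta/\sigma .
\end{equation}

At $x=\mathbf1+v$, write the right-hand side as $Qv+N(v)$, and put $N(v,w)=N(v+w)-N(v)-N(w)$. Let $T=\operatorname{diag}(a,b,c)$, and let $q$ and $\ell$ be right and left null vectors of $iT-Q$. By \cite[Section 5.4]{K}, the first Lyapunov coefficient has the sign of the real part of
\begin{equation}\label{eqc1}
\Gamma=\frac{\ell\big[N(q,-Q^{-1}N(q,\bar q))+N(\bar q,(2iT-Q)^{-1}N(q))\big]}{\ell Tq}.
\end{equation}
Indeed, the normal form on the center manifold is $\dot\zeta=i\zeta+\Gamma\zeta|\zeta|^2+\cdots$, where $v=q\zeta+\bar q\bar\zeta+\cdots$. To clear denominators, put
\[
\Lambda=2(1+\sigma^{-2})(1+4\sigma^{-2})\operatorname{Re}\Gamma .
\]
Each formula for $\Lambda$ below is an exact identity, obtained by expanding \eqref{eqc1} subject to \eqref{eqhopf}, with one component of $q$ fixed as stated. Note that $\Lambda$ extends continuously to solutions of \eqref{eqhopf} with $c=0$, where $\det(\lambda T-Q)=\delta(1+\lambda^2)$. We write $\po{k_0,k_1,\dots}$ for the polynomial with these coefficients, constant term first.

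\subsection{Networks which reduce to one quadratic equation}
Dividing the vector field by $z$ does not change $\operatorname{Re}\Gamma$. If three sources contain $Z$, only one nonlinear term remains. We can then write each variable as a polynomial in $D=d/dt$ applied to a single function $\theta$, which satisfies
\[
\chi(D)\theta+\tfrac12K(\theta,\theta)=0,\qquad\chi(\lambda)=(\lambda+\sigma)(\lambda^2+1).
\]
Here $K$ is a symmetric bilinear differential expression, with $K(e^{\lambda t},e^{\mu t})=K_{\lambda,\mu}e^{(\lambda+\mu)t}$. Substitute $\theta=\zeta+\bar\zeta+\cdots$ and compare the coefficients of $|\zeta|^2$, $\zeta^2$ and $\zeta|\zeta|^2$. This turns \eqref{eqc1} into
\begin{equation}\label{eqscalar}
2i(\sigma+i)\Gamma=\frac{K_{i,0}K_{i,-i}}{\sigma}-\frac{K_{2i,-i}K_{i,i}}{6(\sigma+2i)}.
\end{equation}

\subsubsection*{A worked example: networks 7--13}
After division, $(x,y)$ obeys a triangular linear system driven by $1/z$, with eigenvalues $-\mu_1=-p_1/a$ and $-\mu_2=-p_2/b$. Also $\dot z$ is affine in $x,y$. So $1/z-1=U(D)\theta$ and $z-1=V(D)\theta$, where $U=\lambda(\lambda+\mu_1)(\lambda+\mu_2)$ and $\deg V\le1$.

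The scalar equation is $(1+U\theta)(1+V\theta)=1$. Hence $\chi=U+V$, so that $\sigma=\mu_1+\mu_2$ and $V=\sigma+(1-m)\lambda$ with $m=\mu_1\mu_2$. Further, $K_{\lambda,\mu}=U(\lambda)V(\mu)+U(\mu)V(\lambda)$. Dividing \eqref{eqscalar} by $|V(i)|^2$, so that $q_3=1$, we get
\[
\Gamma=\frac{(\sigma+i(1-m))(\sigma+i(2+4m))}{6i(\sigma+i)(\sigma+2i)},\qquad\sigma^4\Lambda=\sigma\mu_1\mu_2(\mu_1-\mu_2)^2\ge0.
\]
Since $p_3=0<M_3$, the equation $H=\delta$ can be solved for $c$ on an open set of $(a,b)$. So $\Lambda$ is somewhere positive.

\subsubsection*{Networks 50, 51, 75, 76}
Let $k=-M_2/(ac)$. The scalar equation is $\chi\theta+(U\theta)(V\theta)=0$, with $U=(\lambda+\frac{\sigma}{1+k})(\lambda^2+\sigma\lambda+1+k)$ and $V=\sigma-k\lambda$. For $q_3=1$,
\[
\sigma^3\Lambda=\sigma^2\,\frac{2k^2+k-2}{k+1}-4k^2+2k+4 .
\]
The $(y,z)$ block of the Jacobian matrix has trace $-\sigma$, determinant $1+k$ and nonnegative off-diagonal entries, so $\sigma^2\ge4(1+k)$. In 50 and 51, $k=0$ and $\Lambda<0$. In 75 and 76, $k>-p_2M_2/\delta=1$, so $\sigma^3\Lambda\ge4k^2+6k-4>0$.

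\subsubsection*{The 23 networks of Cases 7 and 10}
One rate monomial $s\in\{x,x^2,xy\}$ is free of $z$. Let $-A$ and $-B$ be its coefficients in $\dot x$ and $\dot y$. Put $A'=0$, $A$ or $B$ for these three monomials respectively, and let
\[
d=p_2/b,\quad\tau=M_3/(ab),\quad m=A+A',\quad n=AA',\quad G=(\sigma-A)(\sigma-A').
\]
For $s=x$ (networks 17--21) the scalar equation is as before, with $U=\lambda(\lambda^2+(\sigma-A)\lambda-Ad)$ and $V=\sigma+\lambda$. For $q_3=1$,
\[
\sigma^4\Lambda=-\frac{2A(\sigma-d)}{\sigma^2+1}\big((\sigma-A)\sigma^2+\sigma+2A+3Ad\sigma\big).
\]
This is negative, since $\sigma\ge A+d$.

For the other 18 networks,
\begin{gather*}
x-1=-D(\tau+AD)\theta,\qquad y-1=-D(\tau+BD)\theta,\\
z-1=(\sigma+(1-\tau)D)\theta,\qquad s/z-1=D(D^2+(\sigma-m)D-\tau)\theta .
\end{gather*}
The equation $(s/z)z=s$ gives
\begin{gather*}
K_{i,0}=\sigma(m-\sigma-i(1+\tau)),\qquad K_{i,-i}=-2(1+G),\qquad K_{i,i}=2(1-G-i(2\sigma-m)),\\
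K_{2i,-i}=6\tau-10-5G-3n-i(5\sigma+2m+3\sigma\tau).
\end{gather*}
So, for $q_3=\sigma+i(1-\tau)$,
\begin{equation}\label{eqbig}
\sigma^4\Lambda=\tau(\sigma^2+4)(\sigma G+\sigma+m)-2m\big(G(\sigma^2-2)+3\sigma^2\big)+n\sigma(16-\sigma^2+7G+n).
\end{equation}
Write $\dot z$ as a multiple of $z(1-\phi x-(1-\phi)y)$. The Hopf condition becomes $\tau=1-\psi$, where $\psi=\sigma(\phi A+(1-\phi)B)/\tau$ depends only on $A/d$. Each ratio with $\psi<1$ gives a Hopf point.

In 72 and 73 we have $\tau=1$, with $(\sigma,A')=(3A+d,A)$ and $(2A+d,0)$ respectively. In 78 and 79 we have $\tau=Ad$ and $\sigma=A+d$. In these four, \eqref{eqbig} becomes a polynomial in $A,d$ with positive coefficients.

In the remaining 14, $\psi<1$ for small $A/d$ and $\psi>1$ for large $A/d$. As $\psi\uparrow1$, the rates $A,d$ tend to zero. The sign of \eqref{eqbig} is then that of its lowest order part,
\[
L=4\tau(\sigma+m)+4mG-6m\sigma^2+16n\sigma .
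\]
For $s=x^2$, $L=4\tau(\sigma+2A)-4A\sigma^2+8A^3$. This is negative, because either $\tau\le A(\sigma-2A)$ or, in 54, $\tau=Ad/2$ and $\sigma=\frac32A+d$. For $XY\to Y$, $L=4\tau(\sigma+A)-2A\sigma(\sigma+2A)$. This is negative, because $\tau=\phi\sigma A$ at $\psi=1$, and $\phi\le\frac12$. In these 13 networks, as $A/d\to0$ we have $\liminf\tau\ge\frac12$, $\sigma\to\infty$ and $\Lambda\sim\tau\sigma>0$.

In 66, $\sigma=3A+4B$, $\tau=6AB$ and $\phi=1$. Here $L>0$ at $\psi=1$, where $A:B=2:3$, while $\sigma^2\Lambda\sim-\frac23BG<0$ as $A/B\to0$. So all 14 admit both signs.

\subsection{Networks with $a\dot x=x(1-z)$}
Consider Case 2 without network 27, and Case 8(b) without 74, exchanging $x$ and $y$ in the latter. These 21 networks have the form
\[
a\dot x=x(1-z),\qquad\mu-\nu=c\dot z+rb\dot y,\qquad xz-\nu=fc\dot z+b\dot y,
\]
with monomials $\mu,\nu$. Here $b,c$ differ from $t_2,t_3$ by constant factors. The data, and the value of $c$ at a Hopf point, are as follows.
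\[
\begin{array}{c|l|l|c}
(\mu,\nu)&r=0&(r,f)\text{ with }r>0&bc\\\hline
(y,z^2)&\text{14--16}&22\ (\frac13,\frac32);\ \ 23,25\ (\frac12,1);\ \ 24\ (\frac14,1)&1-r(2-r)b^2\\[2pt]
(y^2,z^2)&\text{40--42},46,47&57\ (\frac12,1);\ \ 58\ (\frac13,\frac32)&2-\frac12r(2-r)b^2\\[2pt]
(y^2,yz)&\text{43--45},48,49&59\ (\frac23,\frac34);\ \ 60\ (\frac12,1)&(1-rb^2)/(1+r)
\end{array}
\]
Take $q_3=1$ and $h=1/b$. For $r=0$ we have $f\ge1$ in the first two rows, and $f>0$ in the third. The three rows give $\sigma=fh+2b$, $2fh+b$ and $(1+f)h+b$, and respectively
\begin{align*}
-\sigma^4\Lambda&=\sigma\big(4f^2h^2+4b^2+14(f-1)\big)+8b,\\
-2\sigma^4\Lambda&=4\sigma^3-8\sigma+h(2\sigma^4-7\sigma^2+4)-h^2\sigma(3\sigma^2+4),\\
-\sigma^4\Lambda&=2\sigma h(\sigma-h)(\sigma^2-3h\sigma+4h^2)+2\sigma^3-7h\sigma^2+4h^2\sigma+8h^3-4(\sigma-h).
\end{align*}
The first right-hand side is positive. The second exceeds $h(\frac12\sigma^4-\sigma^2-12)>0$, since $\sigma>2h$ and $\sigma^2\ge8$. The third exceeds $\sigma(4\sigma^2-17h\sigma+20h^2)>0$, since $h(\sigma-h)>1$. So $\Lambda<0$ in these 13 networks.

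For $r>0$ both signs occur:
\[
\begin{array}{c|l|l}
&\text{as }b\to0&\text{a positive value}\\\hline
\text{22--25}&\Lambda/a\to-(1-rf)(4-rf)&\Lambda=a(1-a^2),\ a^2=r/(2-r),\text{ at }c=0\\[2pt]
57,\ 58&a\Lambda\to(3-4f)/(8f^2)&\Lambda=\frac{13}{24}a,\ \frac{43}{60}a\text{ at }c=0\\[2pt]
59,\ 60&a\Lambda\to-\frac{456}{12005},\ -\frac1{12}&\Lambda=0.106\ldots,\ 0.054\ldots\text{ at }b=1
\end{array}
\]
Two evaluations also settle 26 and 27. Network 26 is $(3x-x^2-2xz,\ x^2-y,\ y-xz)$. For $q_1=1$, $\Lambda=-\frac4{81}$ at $a=b=c=1$, and $\Lambda=2/\sqrt3$ at $c=0$. Network 27 is $(xz-x,\ z^2-y,\ 2y-z^2-xz)$, with $3b^2=1$ and $b/a=1+bc$. For $q_3=1$, $a\Lambda=-\frac29$ at $b=a$, and $a\Lambda=0.11\ldots$ at $b=10a$.

\subsection{Networks with $c\dot z=z(y-x)$}
\subsubsection*{The seven networks of Case 4(a)}
These have the form
\[
\dot x=\alpha\big((1+j)x^k-jx^l-xz\big),\qquad\dot y=\alpha\beta(x^l-yz),\qquad c\dot z=z(y-x).
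\]
Put $P=1+lj-k(1+j)$, $J=(1-k)(1+j)$ and $s=P+\beta$, so that $P\ge1$ and $0\le J\le P$. At a Hopf point, $\alpha^2\beta^2P(P+l-1)=P+l\beta-\beta^2$. For $q_1=1$,
\[
-\sigma^4\Lambda=\alpha g_0+\alpha^3g_1+\alpha^5g_2,\qquad g_2=J\beta s\big(ls^2+2P(1+P)s-4JP\big)\ge0,
\]
where $g_0,g_1$ are the following polynomials in $\beta$.
\[
\begin{array}{c|c|l|l}
&P&g_0&g_1\\\hline
1,2,5&2,\frac32,1&(1+\beta)(P^2+4P-\beta^2)&P\po{P^3-2P^2,\ P^3+4P^2+8P,\ 7P+6,\ -P}\\
35&5&\po{56,55,-2,-1}&\po{690,1380,156,-30}\\
36&3&\po{30,29,-2,-1}&\po{84,288,72,-12}\\
52&2&\po{8,26,-3,-1}&\po{32,72,12,-8}\\
53&1&\po{3,17,-3,-1}&\po{3,11,5,-3}
\end{array}
\]
They are positive when $\beta^2<P+l\beta$, except possibly $g_1$ in the first row for $\beta<1$. There $g_1>-P^3$ and $\alpha^2g_2>P^4$. So $\Lambda<0$.

\subsubsection*{Networks 37, 38, 39}
After a cyclic permutation in 39, these are $(1-xy,\ j(1-xy)+xy-yz,\ yz-xz)$ with $j=0,\frac12,1$. At a Hopf point $k=a/c$ equals $1+ja^2\ge1$. For $q_1=1$,
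\[
-\frac{4\Lambda}{a+c}=4\Big(k+1-\frac1{k^2}\Big)+a^2\Big(k+2+\frac1k-\frac3{k^2}+\frac1{k^3}\Big)+a^4\Big(1+\frac1k\Big)^2\Big(1-\frac1k\Big)>0 .
\]

\subsubsection*{Network E}
This is $(2-xy-xz,\ xy-yz,\ yz-xz)$, and $H=\delta$ reads $c=a+b$. Following \cite{BBH1}, put $w=ax+by-cz$ and $v=\log(yz)$. Then $\dot w=2-2e^v$ and $bc\,\dot v=w$. These are coordinates on the center manifold, and the flow in them is Hamiltonian. So $\Lambda=0$.

\subsection{The remaining nineteen networks}
We use the \emph{partial sum test}, which is Abel summation. If all partial sums of $\sum k_jh_0^j$ are nonnegative and the full sum is positive, then $\sum k_jh^j>0$ for $0<h\le h_0$.

\subsubsection*{Networks 3, 4, 6}
Here $a\dot x=xz-x$ and $b\dot y=x-yz$, and every $b>0$ occurs at a Hopf point. For $q_1=1$, with polynomials in $h=b^2$, $-\Lambda$ equals respectively
\[
\frac{2b^5(1+h)\po{3,10,8,2}}{(1+2h)^6},\qquad\frac{2b^5\big((2h-1)^3+6\big)}{(1+2h)^6},\qquad\frac{2b^3\po{-1,15,90,106,39,7}}{(1+3h)^6}.
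\]
So $\Lambda<0$ in 3 and 4, and both signs occur in 6. In the other 16 networks we show $\Lambda>0$.

\subsubsection*{Networks 74 and 81}
Network 74 is $(2yz-x^2-xz,\ y-yz,\ x^2-yz)$. For $q_2=1$ and $h=c/a$,
\[
2(1+3h)^6\Lambda=ah\po{5,74,379,860,734,48}.
\]
Network 81 is $(4yz-x-3xz,\ x-yz,\ 3xz-2yz-z^2)$. With $h=b/a-1$, \eqref{eqhopf} gives $h>0$ and $b^2=3-2h-4h^2$, so $h<\frac23$. For $q_3=1-i(b+\frac23a)$,
\[
729(1+h)^4\Lambda=2a\po{9396,7344,-6363,19533,22176,-49918,-81963,-36779,134,3808,672}.
\]
The partial sum test applies with $h_0=\frac23$.

\subsubsection*{Networks 80, 84, 85}
Network 80 is $(4y-3x^2-xz,\ x^2-\frac23y-\frac13yz,\ 3yz-3xz)$. Networks 84 and 85 are $((1+j)y-jx^2-xz,\ x^2-yz,\ yz-xz)$ with $j=2,1$. In each, \eqref{eqhopf} gives $bc<\frac12$. Put $h=bc/(1-2bc)$ and $q_2=1+2ic$. Then $c^3(1+2h)^9\Lambda$ equals respectively
\begin{gather*}
\tfrac1{162}\po{5832,67068,314118,777006,1090152,850929,328449,50354,8380},\\
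\tfrac1{27}\po{243,2592,10827,22626,24561,11151,-1130,-1560,304},\\
\tfrac12(1+h)\po{8,76,286,512,408,41,-76,14}.
\end{gather*}
In the last two, the cubic formed by the final four coefficients is positive for $h>0$.

\subsubsection*{Networks 28--34, 77, 82, 83, 86}
Exchange $y$ and $z$ in 28--34. Then $M_3<0$ in all eleven networks. Put $h=ab$. Eliminating $c$ from \eqref{eqhopf} gives
\[
(p_2a+p_1b)(M_1a+M_2b)=(\delta-h)(h-M_3).
\]
The left side is at least $h(\sqrt{p_1M_1}+\sqrt{p_2M_2})^2$, which yields the bound $h<h_0$ in the table. With the indicated component of $q$ equal to $1$, we have $W\Lambda=aP(h)+bR(h)$.
{\small
\[
\begin{array}{c|l|c|c|c}
&\text{right-hand sides}&&W&h_0\\\hline
28,32&2yz-x-x^2,\ \ x^2-y,\ \ x-yz&q_2&108(1+h)^4&0.25\\
29&3yz-x-2x^2,\ \ x^2-y,\ \ 2x+y-3yz&q_2&1500(1+h)^4&0.25\\
30&2yz+y-x-2x^2,\ \ x^2-y,\ \ x-yz&q_2&1500(1+h)^4&0.25\\
31&3yz-x-2x^2,\ \ x^2-y,\ \ 2x+x^2-3yz&q_2&500(1+h)^4&0.25\\
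33&(4yz-x-3x^2)/3,\ \ 3x^2-2yz-y,\ \ x-yz&q_1&10584(1+h)^4&0.25\\
34&3y-x-2x^2,\ \ 2yz+x^2-3y,\ \ x-yz&q_1&1215(1+h)^4&0.25\\
77&3yz-2x^2-xz,\ \ 2y+x^2-3yz,\ \ x^2-xz&q_3&121500(1+h)^6&0.54\\
82&3y-2x^2-xz,\ \ x^2-yz,\ \ x^2-xz&q_3&2025(1+h)^4/c^2&0.15\\
83&2y-x^2-xz,\ \ x^2-yz,\ \ x^2+yz-2xz&q_3&3456(1+h)^6&0.3\\
86&2y-2x^2+yz-xz,\ \ x^2-yz,\ \ x^2-xz&q_3&60(1+h)^3&0.11
\end{array}
\]}
The polynomials are listed below, with $P$ above $R$.
{\footnotesize
\begin{align*}
28,32:\ &\po{27,90,457,602,277,-274,263,366,16}\\*
&\po{72,227,506,449,-14,-275,478,367,-2,16}\\
29,30:\ &\po{375,990,3889,9482,10645,-1082,731,4114,168}\\*
&\po{2760,5531,11970,30985,32634,-1127,8602,12955,-542,168}\\
31:\ &\po{125,900,3683,4002,6395,960,3565,1786,24}\\*
&\po{350,1717,4246,4215,5412,555,3854,1137,-70,24}\\
33:\ &\po{0,83349,300096,417531,521328,943079,981296,386757,21168,-5292}\\*
&\po{35721,119880,220671,375168,468531,473816,349265,94512,-12348}\\
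34:\ &\po{945,3114,2562,10437,20701,-26976,-4768,4765,720,20}\\*
&\po{3276,10017,11283,21210,18486,-52971,1495,8784,500}\\
77:\ &\po{121500,684450,423954,-1603935,-2017980,37746,824355,191640,-45669,-3625,500}\\*
&\po{388800,1453626,1414422,1176039,3863754,4933278,1830141,-166176,-91617,7581}\\
82:\ &\po{675,0,-5238,-6294,1557,5410,1606,-500}\\*
&\po{9450,18414,20340,50040,56334,13674,-4236,-144}\\
83:\ &\po{3456,11744,7200,13272,47520,25144,-20404,-11474,1636,74}\\*
&\po{5888,19104,23248,35640,33100,-37984,-60306,-9808,5593,-472,-71}\\
86:\ &\po{60,-130,-306,691,95,-270,55}\\*
&\po{680,-258,1024,2873,-2319,340,15}
\end{align*}}
Each passes the partial sum test at its $h_0$, so $\Lambda>0$. This completes the proof of Theorem~\ref{thmmain}. \qed

\section{Discussion and conclusions}

The argument accounts for some outcomes of the computations in \cite{BB}. Transversality never fails, because a positive critical value of $H$ is a global minimum. In networks 8--13 the Lyapunov coefficient can vanish without changing sign, because it contains the square $(\mu_1-\mu_2)^2$.

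The least conceptual part of the proof is the last subsection, and a structural reason why its final 16 networks are subcritical would be welcome. We have not considered the second Lyapunov coefficient, on which the separate theorem on Bautin bifurcation \cite[Theorem 7.1]{BB} depends.

\end{document}
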